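\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Chromatic number and regular subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Hajnal asked in 1992 whether large chromatic number forces many edge-disjoint cycles with a common vertex set. Janzer, Steiner and Sudakov showed that it does not, by constructing $n$-vertex graphs with no $4$-regular subgraph and fractional chromatic number $\Omega\left(\frac{\log\log n}{\log\log\log n}\right)$. We give a simpler proof of their theorem, with the same order of growth. It takes about a page, uses only Markov's inequality and the union bound, and controls the fractional chromatic number without enumerating independent sets.
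\end{abstract}

\maketitle

\section{Introduction}

Which subgraphs are unavoidable in graphs of very large chromatic number? Many questions of this kind go back to Erd\H{o}s and Hajnal (see the survey~\cite{scott}), including the following one~\cite{erdos}.

\begin{problem}[Erd\H{o}s and Hajnal 1992]\label{prob}
Given $r\in\mathbb{N}$, must every graph of sufficiently large chromatic number contain $r$ pairwise edge-disjoint cycles with a common vertex set?
\end{problem}

Two such cycles form a $4$-regular graph, so a negative answer follows from any construction that has large chromatic number and avoids $4$-regular subgraphs. Pyber, R\"odl and Szemer\'edi~\cite{prs} found bipartite graphs with $\Omega(n\log\log n)$ edges and no $k$-regular subgraph for $k\ge3$. Janzer, Steiner and Sudakov~\cite{jss} settled Problem~\ref{prob} with a multipartite version of these graphs. Their theorem bounds the fractional chromatic number $\chi_f$, which is at most the chromatic number.

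\begin{theorem}[\cite{jss}]\label{thm:main}
There is a constant $c>0$ such that, whenever $n$ is large enough, some graph $G$ on $n$ vertices has no $4$-regular subgraph and satisfies $\chi_f(G)\ge c\frac{\log\log n}{\log\log\log n}$.
\end{theorem}

The purpose of this note is to simplify the proof of Theorem~\ref{thm:main}. The argument below allows any $c<1/3$ and excludes $k$-regular subgraphs for all $k\ge4$ at once. We keep the layered random graph of~\cite{jss} (with different layer sizes), its vertex weights, and its way of sorting the edges of a regular subgraph into three classes. Both probabilistic estimates are replaced.

The main change concerns $\chi_f$. The proof in~\cite{jss} enumerates the heavy independent sets, classifies them by their first dense layer and their exact size in that layer, and balances an entropy term against a probability for every such size. We prove a domination property instead: every set of weight at least $\log C$ in the small layers, where $C$ is the number of layers, dominates almost all of each larger layer. There are so few subsets of the small layers that we can afford to count all of them. An independent set is then light because its part in the small layers excludes almost everything else. The idea comes from Zykov's construction~\cite{zykov}, as explained in the final remark.

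For regular subgraphs, the proof in~\cite{jss} passes to an auxiliary dense subgraph and sums over its scale, order, vertex set and edge set. We apply the first moment method to the vertex set of the regular subgraph itself. Its size is the only parameter, and the edges are counted by the trivial bound on the number of subsets of a set. (That the size determines the scale is also used by Steiner~\cite{steiner}.)

The closest later work is the exposition by Nguyen and Walczak~\cite{nw} of a construction of Kohlmeyer and Kruer. It contains a simplified analysis of the same random graph, but one that does not give Theorem~\ref{thm:main}. It uses $16q^2$ layers to reach $\chi_f>q$, which yields only the order $\sqrt{\log\log n}$, and it shows that bounded-degree subgraphs have average degree below $6$. A further argument in~\cite{nw} gives graphs of unbounded fractional chromatic number without $3$-regular subgraphs. Steiner~\cite{steiner} obtains $\chi_f=\Omega(C/\log C)$ in a related model with independent edges, by enumerating independent sets according to their sizes in all layers.

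The order of growth in Theorem~\ref{thm:main} is optimal. This was deduced in~\cite{jss} from the solution of the Erd\H{o}s--Sauer problem~\cite{js} and a conjecture of Harris~\cite{harris}, which has since been proved~\cite{martinsson}. Our proof uses none of the results cited above.

\medskip
\textbf{Notation and Preliminaries.} Logarithms are natural and $[C]=\{1,\dots,C\}$. For a weighting $w\colon V(G)\to\mathbb{R}_{\ge0}$ we write $w(S)=\sum_{v\in S}w(v)$. Recall that $\chi_f(G)$ is the minimum of $\sum_I x_I$ over all assignments of numbers $x_I\ge0$ to the independent sets $I$ such that $\sum_{I\ni v}x_I\ge1$ for every vertex $v$. Any such assignment satisfies $w(V(G))\le\sum_I x_Iw(I)$. Hence
\begin{equation}\label{eq:dual}
\chi_f(G)\ge w(V(G))/a\quad\text{if every independent set has weight at most }a.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Let $C$ be a large integer; $o(1)$ refers to $C\to\infty$. Put $D_i=2^{C\cdot10^i}$ and $N=D_C$, and take disjoint \emph{layers} $B_1,\dots,B_C$ with $|B_i|=N/D_i$. Their union $V$ has at most $N$ elements. We write $B_{>i}=\bigcup_{j>i}B_j$, and define $B_{\le i}$ and $B_{\ge i}$ similarly. Since $D_{i+1}=D_i^{10}$,
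\begin{equation}\label{eq:sizes}
|B_{>i}|\le2|B_{i+1}|=\frac{2|B_i|}{D_i^{9}}\le\frac{|B_i|}{120D_i^{8}}\qquad(1\le i<C).
\end{equation}
For all $i<j$ and $v\in B_i$, join $v$ to a uniformly random vertex $f_j(v)\in B_j$, making all choices independently. Call the resulting graph $G$.

\begin{lemma}\label{lem:reg}
With probability $1-o(1)$, the graph $G$ has no $k$-regular subgraph for any $k\ge4$.
\end{lemma}

\begin{proof}
Fix $s\in[|V|]$, and let $i\in\{0,\dots,C-1\}$ satisfy $120|B_{>i+1}|<s\le120|B_{>i}|$. Suppose that $H$ is a $k$-regular subgraph on $s$ vertices, with $k\ge4$. At most $ks/120$ of its edges meet $B_{>i+1}$. Its edges between $B_{\le i}$ and $B_{i+1}$ form vertex-disjoint stars, because a vertex of $B_{\le i}$ has only one neighbour in $B_{i+1}$. Each star has at most $k$ edges, so together they have at most $ks/(k+1)\le ks/5$ edges. All other edges of $H$ lie inside $B_{\le i}$, and their number is at least
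\[
\frac{ks}{2}-\frac{ks}{120}-\frac{ks}{5}=\frac{7ks}{24}\ge\frac{7s}{6}.
\]
This is impossible if $i=0$, so assume $i\ge1$. Write $b=|B_i|$ and $D=D_i$. Then $N=Db$, and $s/b\le D^{-8}$ by~\eqref{eq:sizes}.

Fix a set $S$ of $s$ vertices. The edges inside $S\cap B_{\le i}$ come from the choices $f_j(v)$ with $v\in S$ and $j\le i$. There are at most $Cs$ such choices, and each lands in $S$ independently with probability at most $s/b$. We take a union bound over $S$ and over the set of choices that land in $S$. The probability that some $H$ on $s$ vertices exists is thus at most
\[
\Big(\frac{eN}{s}\Big)^{s}\,2^{Cs}\Big(\frac sb\Big)^{7s/6}
=\Big(e\,2^CD\,(s/b)^{1/6}\Big)^s
\le\big(e\,2^CD^{-1/3}\big)^s\le2^{-Cs},
\]
as $D\ge2^{10C}$. The sum of these bounds over $s\ge1$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:frac}
With probability $1-o(1)$, we have $\chi_f(G)\ge C/(\log C+4)$.
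\end{lemma}

\begin{proof}
Give each vertex of $B_i$ weight $1/|B_i|$, so that every layer has weight $1$ and $w(V)=C$. Fix $i<C$ and a set $J\subseteq B_{>i}$ with $w(J)\ge\log C$, and write $b=|B_i|$. Independently for each $v\in B_i$, the probability that $v$ has no neighbour in $J$ is
\begin{equation}\label{eq:miss}
\prod_{j>i}\big(1-w(J\cap B_j)\big)\le e^{-w(J)}\le\frac1C.
\end{equation}
The number $\xi$ of such vertices therefore satisfies $\mathbb{E}[2^\xi]\le(1+1/C)^b\le e^{b/C}$, and Markov's inequality gives $\mathbb{P}[\xi\ge3b/C]\le(e/8)^{b/C}$. By~\eqref{eq:sizes} there are at most $2^{b/C}$ sets $J$, and $b\ge C^2$. So with probability at least $1-C(e/4)^C=1-o(1)$, we have $\xi<3b/C$ for all $i$ and $J$. Assume that this holds.

Let $I$ be an independent set with $w(I)\ge\log C$. Choose the largest $m$ for which $J=I\cap B_{\ge m}$ has weight at least $\log C$. Then $w(J)<\log C+1$. For each $i<m$, the vertices of $I\cap B_i$ have no neighbour in $J$, so $w(I\cap B_i)<3/C$. Hence $w(I)<\log C+4$, and~\eqref{eq:dual} completes the proof.
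\end{proof}

To deduce Theorem~\ref{thm:main}, take $C=\lfloor\frac13\log\log n\rfloor$. Then $\log N\le C\cdot10^C\le20^C\le e^{3C}\le\log n$, so $|V|\le n$. Choose an outcome $G$ for which both lemmas hold, and add $n-|V|$ isolated vertices. The resulting $n$-vertex graph has no $k$-regular subgraph for any $k\ge4$, and its fractional chromatic number is at least
\[
\frac{C}{\log C+4}=\Big(\frac13-o(1)\Big)\frac{\log\log n}{\log\log\log n}.
\]
This proves the theorem.\qed

\medskip
\textbf{Remark.} In the layered form of Zykov's construction, $B_i$ is the whole product $\prod_{j>i}B_j$, and each tuple is joined to its coordinates. The product in~\eqref{eq:miss} is then exactly the proportion of $B_i$ with no neighbour in $J$. In $G$, the layer $B_i$ is a random sample of these tuples. The first paragraph of the proof of Lemma~\ref{lem:frac} is the standard argument that a sample of size $C|B_{>i}|$ handles all sets $J$ simultaneously.

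\begin{thebibliography}{10}

\bibitem{erdos}
P.~Erd\H{o}s.
\newblock Some of my favourite problems in various branches of combinatorics.
\newblock {\em Le Matematiche}, 47(2):231--240, 1992.

\bibitem{harris}
D.~G. Harris.
\newblock Some results on chromatic number as a function of triangle count.
\newblock {\em SIAM Journal on Discrete Mathematics}, 33(1):546--563, 2019.

\bibitem{jss}
B.~Janzer, R.~Steiner, and B.~Sudakov.
\newblock Chromatic number and regular subgraphs, 2024.
\newblock arXiv:2410.02437.

\bibitem{js}
O.~Janzer and B.~Sudakov.
\newblock Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs.
\newblock {\em Forum of Mathematics, Pi}, 11:e19, 2023.

\bibitem{martinsson}
A.~Martinsson.
\newblock Triangle-free $d$-degenerate graphs have small fractional chromatic number, 2025.
\newblock arXiv:2501.18238.

\bibitem{nw}
T.~Nguyen and B.~Walczak.
\newblock On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs, 2026.
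\newblock arXiv:2609.40192.

\bibitem{prs}
L.~Pyber, V.~R\"odl, and E.~Szemer\'edi.
\newblock Dense graphs without 3-regular subgraphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 63(1):41--54, 1995.

\bibitem{scott}
A.~Scott.
\newblock Graphs of large chromatic number.
\newblock In {\em Proceedings of the International Congress of Mathematicians}, volume~6, pages 4660--4681, 2022.

\bibitem{steiner}
R.~Steiner.
\newblock Fractional chromatic number vs.\ Hall ratio, 2024.
\newblock arXiv:2411.16465.

\bibitem{zykov}
A.~A. Zykov.
\newblock On some properties of linear complexes.
\newblock {\em American Mathematical Society Translations}, no.~79, 1952.

\end{thebibliography}
\end{document}
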